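# Liveness for Differential Equations by Comparing Lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of Tan and Platzer's axiomatization of liveness for ordinary differential equations (ODEs) in differential dynamic logic. The *lifetime* of a formula is the initial time interval on which it holds along a solution. Every ODE box formula is an inclusion between two lifetimes, so a failed liveness property is one too. The premises of the topological axioms and rules extend this inclusion to a cycle. All formulas on a cycle have the same lifetime, which cannot end prematurely if it is nonempty, open and closed, or if two of the formulas cover the state space. These two observations prove the topological refinement axioms. Together with one escape lemma, they yield syntactic derivations of all sixteen liveness rules under their original side conditions.

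**Keywords:** differential equations, liveness, differential dynamic logic, connectedness

## 1 Introduction

The continuous part of a hybrid system is described by ODEs, and verifying that the system makes progress requires *liveness* proofs for them. Such a proof must show that a solution reaches a goal $P$ before it blows up and before it leaves a domain $Q$. The delicate case occurs when the solution meets the boundaries of $P$ and $Q$ at the same moment.

Tan and Platzer [1] gave six axioms for this task in differential dynamic logic (dL). From them, they derived corrected forms of the liveness arguments in [6–10], as well as new rules. Their main result is distributed over Lemmas 2–4 and Corollaries 5–16 of [1], and is collected here in one statement. Every axiom and rule is stated below where it is proved.

**Theorem 1 (Tan and Platzer [1]).** *Axioms DR⟨·⟩ and K⟨&⟩ are derivable in dL. Axioms GEx, BEx, COR and SAR are sound. With these axioms, the sixteen proof rules in Table 1 are derivable in dL.*

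This paper proves Theorem 1 by reading the box formula $[x'=f(x)\,\&\,F]G$ as an order relation, "$G$ lasts at least as long as $F$". This reading simplifies both halves of the proof:

- **Soundness.** The proofs of COR and SAR in [1] take the time of first approach to the goal and analyze nested cases around it. Here, a counterexample to either axiom makes two lifetimes equal. Connectedness then proves COR, and a covering argument proves SAR.
- **Derivations.** The argument that bounds elapsed time, which [1] carries out for six different rules, is needed once. Each rule then takes at most one chain or cycle of inclusions. The barrier certificate rule, which [1] obtains from the complete axiomatization of invariants [5] and uses in four derivations, is not needed.

No result of [1] is assumed. Three routine lemmas are proved in Appendix A, and all other proofs follow their statements.

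**Table 1.** The parts of Theorem 1. Numbering in [1] refers to its arXiv version.

| In [1] | Axioms and rules | Here | Argument |
|---|---|---|---|
| Lem. 2 | DR⟨·⟩, K⟨&⟩ | Lem. 5 | transitivity |
| Lem. 3 | GEx, BEx | Lem. 6 | continuation of solutions |
| Lem. 4 | COR, SAR | Lem. 7 | equal lifetimes |
| Cor. 5, 7 | $\mathrm{dV}^*_\succcurlyeq$, $\mathrm{dV}_\succcurlyeq$, $\mathrm{dV}^k_\succcurlyeq$ | Cor. 10 | escape |
| Cor. 8, 9 | $\mathrm{SP}$, $\mathrm{SP}_b$, $\mathrm{SP}_c$ | Cor. 11 | escape |
| Cor. 11 | $\mathrm{dV}_\succcurlyeq\&$ | Cor. 12 | open–closed cycle |
| Cor. 6, 12 | $\mathrm{dV}_=$, $\mathrm{dV}^M_=$, $\mathrm{dV}_=\&$, $\mathrm{dV}^M_=\&$ | Cor. 13 | open–closed cycle |
| Cor. 10, 13 | SLyap, SLyap& | Cor. 14 | open–closed cycle |
| Cor. 14–16 | $\mathrm{SP}\&$, $\mathrm{SP}^k_c\&$, $\mathrm{E}_c\&$ | Cor. 15 | covering cycle |

## 2 Background

This section fixes notation and lists the classical results and dL principles that the proof uses.

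### 2.1 Syntax

Terms are polynomials with rational coefficients. Capital letters such as $F,G,P,Q,R,S$ denote first-order formulas of real arithmetic, and $\top$ is *true*. Fix a polynomial ODE $x'=f(x)$ in $x=(x_1,\dots,x_n)$. The remaining variables are parameters. A term or formula is *constant* if no variable of the ODE occurs free in it. The terms $\varepsilon,b,c,p_0$ are always constant. The clock variable $t$ occurs only where it is displayed.

The Lie derivative of $p$ along the ODE is $\dot p$, and its $k$-th iterate is $p^{(k)}$, with $p^{(0)}=p$. Throughout, $k\ge1$, and $\succcurlyeq$ is either $\ge$ or $>$. The modalities are abbreviated as
$$F\sqsubseteq G\ \equiv\ [x'=f(x)\,\&\,F]\,G,\qquad\qquad \langle F\rangle G\ \equiv\ \langle x'=f(x)\,\&\,F\rangle\,G .$$
The symbol $\sqsubseteq$ binds more weakly than $\wedge$, and a chain $F\sqsubseteq G\sqsubseteq H$ asserts each of its links.

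### 2.2 Semantics

Given an initial state, let $\varphi$ be the right-maximal solution, defined on $[0,T)$ with $0<T\le\infty$. The formula $F\sqsubseteq G$ is true if $G$ holds at every time $\tau<T$ for which $F$ holds throughout $[0,\tau]$. The formula $\langle F\rangle G$ is true if $G$ holds at some such time.

A formula is *open*, *closed*, *bounded* or *compact* if the subset of $\mathbb R^n$ it defines has that property for every value of the parameters. Likewise, *Lipschitz* means globally Lipschitz in $x$ for every value of the parameters.

Three classical results are used.

1. If $f$ is Lipschitz then $T=\infty$. If $T<\infty$ then $\varphi$ leaves every bounded subset of $\mathbb R^n$ [12, 13].
2. Solutions of polynomial ODEs are real analytic [12].
3. Real arithmetic is decidable, and each of its formulas is equivalent to a Boolean combination of polynomial sign conditions [11].

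The last two have a well-known consequence [5, 9, 14].

**Lemma 2 (Local constancy).** *For every $Q$ and every $s\in[0,T)$, there is $\delta>0$ such that the truth value of $Q$ along $\varphi$ is constant on $(s,s+\delta]$.*

### 2.3 Proof Calculus

Derivations use classical sequent calculus, valid formulas of real arithmetic, and the following standard principles.

**Lemma 3 (Base calculus [3–5]).** *These axioms and rules of dL are sound.*
$$\langle\cdot\rangle\quad \langle F\rangle G\leftrightarrow\neg(F\sqsubseteq\neg G)\qquad\qquad \mathrm{DX}\quad (F\sqsubseteq G)\leftrightarrow\big(F\to G\wedge(F\sqsubseteq G)\big)$$
$$\mathrm{DMP}\quad \big(F\sqsubseteq(F\to R)\big)\to\big((R\sqsubseteq G)\to(F\sqsubseteq G)\big)$$
$$\mathrm{dW}\ \frac{F\vdash G}{\Gamma\vdash F\sqsubseteq G}\qquad\qquad \mathrm{dC}\ \frac{\Gamma\vdash F\sqsubseteq C\qquad\Gamma\vdash F\wedge C\sqsubseteq G}{\Gamma\vdash F\sqsubseteq G}$$
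$$\mathrm{dI}\ \frac{F\vdash\dot p\ge\dot q}{\Gamma,\ p\succcurlyeq q\vdash F\sqsubseteq(p\succcurlyeq q)}\qquad\qquad \mathrm{dGt}\ \frac{\Gamma,\ t=0\vdash\langle x'=f(x),t'=1\,\&\,F\rangle G}{\Gamma\vdash\langle F\rangle G}$$
*The variable $t$ is fresh in dGt. Constant assumptions in $\Gamma$ may be retained in the premises of dW and dI.*

## 3 Liveness via Lifetimes

The *lifetime* of $F$ along $\varphi$ is
$$I(F)=\{\tau\in[0,T) : F\text{ holds throughout }[0,\tau]\}.$$
It is a possibly empty initial interval of $[0,T)$, and $I(F\wedge G)=I(F)\cap I(G)$. Since $I(F)$ contains all earlier times along with each of its elements,
$$F\sqsubseteq G\text{ is true}\quad\text{iff}\quad I(F)\subseteq I(G).$$
When nonempty, $I(F)$ is the connected component of $0$ in the set of times at which $F$ holds. By continuity of $\varphi$, *the lifetime of an open formula is open in $[0,T)$, and that of a closed formula is closed in $[0,T)$.*

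Lifetimes are used only to prove soundness. In derivations, $\sqsubseteq$ is just an abbreviation, and it obeys the expected laws syntactically.

**Lemma 4 (Order laws).** *The following are derivable in dL.*

- (O1) *From $F\vdash G$ infer $\vdash F\sqsubseteq G$.*
- (O2) $F\sqsubseteq G,\ G\sqsubseteq H\ \vdash\ F\sqsubseteq H$.
- (O3) $F\sqsubseteq G,\ F\sqsubseteq H\ \vdash\ F\sqsubseteq G\wedge H$.
- (O4) $F,\ F\sqsubseteq G\ \vdash\ G$.
- (O5) $p\succcurlyeq0\ \vdash\ (\dot p\ge0)\sqsubseteq(p\succcurlyeq0)$.

Laws (O1)–(O3) are used without comment. In particular, they allow equivalent formulas to be exchanged on either side of $\sqsubseteq$. By axiom $\langle\cdot\rangle$, failure of the liveness property $\langle Q\rangle P$ is the inclusion
$$Q\sqsubseteq\neg P.\tag{H}$$
Most proofs below assume (H) and reach a contradiction.

**Lemma 5 (Diamond refinement axioms).** *The following are derivable in dL.*
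$$\mathrm{DR}\langle\cdot\rangle\quad (R\sqsubseteq Q)\to(\langle R\rangle P\to\langle Q\rangle P)$$
$$\mathrm K\langle\&\rangle\quad (Q\wedge\neg P\sqsubseteq\neg G)\to(\langle Q\rangle G\to\langle Q\rangle P)$$

*Proof.* Under (H), the first hypothesis gives $R\sqsubseteq Q\sqsubseteq\neg P$, which refutes $\langle R\rangle P$. The second gives $Q\sqsubseteq Q\wedge\neg P\sqsubseteq\neg G$, which refutes $\langle Q\rangle G$. ∎

The existence axioms restate the first classical result of Section 2.2.

**Lemma 6 (Existence axioms).** *The following are sound, where $f$ is Lipschitz in GEx and $B$ is bounded in BEx.*
$$\mathrm{GEx}\quad\langle x'=f(x),t'=1\rangle\,t>b\qquad\qquad\mathrm{BEx}\quad\langle x'=f(x),t'=1\rangle(\neg B\vee t>b)$$

The last two axioms govern the moment at which the solution meets the goal.

**Lemma 7 (Topological refinement axioms).** *The following are sound. In COR, the formulas $P,Q$ are both open or both closed.*
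$$\mathrm{COR}\quad\neg P\wedge(R\wedge\neg P\sqsubseteq Q)\to(\langle R\rangle P\to\langle Q\rangle P)$$
$$\mathrm{SAR}\quad\big(R\wedge\neg(P\wedge Q)\sqsubseteq Q\big)\to(\langle R\rangle P\to\langle Q\rangle P)$$

*Proof.* Put $J=I(R)$ and $L(F)=I(F)\cap J$. Assume (H), so that $L(Q)\subseteq L(\neg P)$. It suffices to show $L(\neg P)=J$, since this refutes $\langle R\rangle P$. We may assume that $J$ is nonempty.

*COR.* The hypothesis gives $0\in L(\neg P)\subseteq L(Q)$, so $L(\neg P)=L(Q)$. One of $\neg P,Q$ is open and the other is closed. Hence this nonempty set is both open and closed in the interval $J$, and it equals $J$.

*SAR.* Put $D\equiv\neg(P\wedge Q)$. The hypothesis gives
$$L(D)\subseteq L(Q)\subseteq L(\neg P)\subseteq L(D),$$
so these are all one set $L$. Suppose $L\ne J$, and let $s=\inf(J\setminus L)$. There is $\tau\in J\setminus L$ such that $Q$ has constant truth value on $[0,\tau]\setminus L$. Indeed, take $\tau=s$ if $s\notin L$, and otherwise take $\tau$ slightly larger than $s$, by Lemma 2. Both $Q$ and $D$ hold on $L$, and $D$ holds wherever $Q$ fails. So one of $Q,D$ holds throughout $[0,\tau]$. Then $\tau\in L$, a contradiction. ∎

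The proof of COR applies to arbitrary open or closed sets. In SAR, if $P$ is closed or $Q$ is open, then $L$ is open in $J$, so $s\notin L$ and Lemma 2 is not used. This also proves the variants of SAR noted in a footnote of [1].

The derivations use these two axioms only in the following form.

**Lemma 8 (Cycles).** *Suppose that $\Gamma$ proves a cycle $F_1\sqsubseteq F_2\sqsubseteq\dots\sqsubseteq F_m\sqsubseteq F_1$. Then $\Gamma$ proves $\top\sqsubseteq F_i$ for every $i$ in each of two cases:*

- (a) *the cycle has an open member and a closed member, and $\Gamma\vdash F_j$ for some $j$;*
- (b) *the cycle has two members whose disjunction is valid.*

*Proof.* Call the two members $A$ and $B$, so that $A\sqsubseteq B\sqsubseteq A$. Take $P\equiv\neg A$, $Q\equiv B$ and $R\equiv\top$. In case (a), (O4) gives $A$, so the hypothesis of COR holds. In case (b), $\neg(P\wedge Q)$ implies $A$, so the hypothesis of SAR holds. Either axiom gives $\langle\top\rangle\neg A\to\langle B\rangle\neg A$, whose contrapositive is $(B\sqsubseteq A)\to(\top\sqsubseteq A)$. Thus $\top\sqsubseteq A\sqsubseteq F_i$. ∎

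**Example 1.** Some side condition is necessary. For $u'=1$ starting at $u=0$, take $Q\equiv u<1$ and $P\equiv u\ge1$. The cycle $\neg P\sqsubseteq Q\sqsubseteq\neg P$ has lifetime $[0,1)$, so the domain expires exactly when the goal is reached. Neither member is closed, and their disjunction is not valid.

## 4 Liveness Without Domain Constraints

This section proves that a solution cannot remain in a set where a bounded quantity grows at a definite rate. All reasoning about elapsed time takes place here.

### 4.1 Escape

**Lemma 9 (Escape).** *The following rules are derivable. In Esc, either $f$ is Lipschitz or $S$ is bounded. The formula $S$ is bounded in $\mathrm{Esc}_b$ and compact in $\mathrm{Esc}_c$.*
$$\mathrm{Esc}\ \frac{S\vdash p\le c\wedge p^{(k)}\ge\varepsilon}{\Gamma,\ \varepsilon>0\vdash\langle\top\rangle\neg S}\qquad \mathrm{Esc}_b\ \frac{S\vdash\dot p\ge\varepsilon}{\Gamma,\ \varepsilon>0\vdash\langle\top\rangle\neg S}\qquad \mathrm{Esc}_c\ \frac{S\vdash\dot p>0}{\Gamma\vdash\langle\top\rangle\neg S}$$

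*Proof.* For Esc, use dGt to add a clock with $t=0$. From here on, $\sqsubseteq$ and Lie derivatives refer to the clocked ODE. Name the initial values $p^{(j)}=a_j$, for $j<k$, by fresh constants, and put
$$q(t)=\sum_{j<k}a_j\frac{t^j}{j!}+\varepsilon\frac{t^k}{k!},\qquad r=p-q(t).$$
Then $r^{(k)}=p^{(k)}-\varepsilon$, and initially $r^{(j)}=0$ for all $j<k$. The premise and (O5) give
$$S\sqsubseteq(r^{(k)}\ge0)\sqsubseteq(r^{(k-1)}\ge0)\sqsubseteq\dots\sqsubseteq(r\ge0).$$
Since $S\vdash p\le c$, it follows that
$$S\sqsubseteq(q(t)\le c).\tag{1}$$
As $\varepsilon>0$, real arithmetic supplies a constant $b$ with the constant assumption $\forall s\,(q(s)\le c\to s\le b)$. If the conclusion fails, then $\top\sqsubseteq S$, and (1) gives $\top\sqsubseteq S\wedge t\le b$. This contradicts GEx if $f$ is Lipschitz, and BEx if $S$ is bounded.

For bounded $S$, the formula $\exists c\,\forall x\,(S\to p\le c)$ is valid in real arithmetic. Name a witness $c$ and retain its property as a constant assumption. Then Esc gives $\mathrm{Esc}_b$.

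For compact $S$, the formula $\forall x\,(S\to\dot p>0)\to\exists\varepsilon{>}0\,\forall x\,(S\to\dot p\ge\varepsilon)$ is valid. Its antecedent follows from the premise of $\mathrm{Esc}_c$. Naming a witness in the same way reduces $\mathrm{Esc}_c$ to $\mathrm{Esc}_b$. ∎

The conclusion $\langle\top\rangle\neg S$ is the negation of $\top\sqsubseteq S$. To derive a liveness rule, it therefore suffices to assume (H) and prove $\top\sqsubseteq S$ for some $S$ to which Lemma 9 applies.

### 4.2 Differential Variants and Staging Sets

Write $N\equiv\neg(p\succcurlyeq0)$, and note that $N\vdash p\le0$.

**Corollary 10 (Atomic differential variants [1, 6]).** *The following rules are derivable. In the second, $f$ is Lipschitz. Its case $k=1$ is rule $\mathrm{dV}_\succcurlyeq$.*
$$\mathrm{dV}^*_\succcurlyeq\ \frac{N\vdash\dot p\ge\varepsilon}{\Gamma,\ p=p_0,\ t=0,\ \langle x'=f(x),t'=1\rangle(p_0+\varepsilon t>0)\ \vdash\ \langle x'=f(x),t'=1\rangle\,p\succcurlyeq0}$$
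$$\mathrm{dV}^k_\succcurlyeq\ \frac{N\vdash p^{(k)}\ge\varepsilon}{\Gamma,\ \varepsilon>0\vdash\langle\top\rangle\,p\succcurlyeq0}$$

*Proof.* The second rule is Esc with $S\equiv N$ and $c=0$. For the first, observe that (1) was derived for the clocked ODE without using $\varepsilon>0$ or any side condition. With $k=1$ and $a_0=p_0$, it extends (H) to $\top\sqsubseteq N\sqsubseteq(p_0+\varepsilon t\le0)$. This contradicts the diamond assumption. ∎

**Corollary 11 (Staging sets [1, 9]).** *The following rules are derivable. In SP, $f$ is Lipschitz. The formula $S$ is bounded in $\mathrm{SP}_b$ and compact in $\mathrm{SP}_c$.*
$$\mathrm{SP}\ \frac{\Gamma\vdash\neg P\sqsubseteq S\qquad S\vdash p\le0\wedge\dot p\ge\varepsilon}{\Gamma,\ \varepsilon>0\vdash\langle\top\rangle P}$$
$$\mathrm{SP}_b\ \frac{\Gamma\vdash\neg P\sqsubseteq S\qquad S\vdash\dot p\ge\varepsilon}{\Gamma,\ \varepsilon>0\vdash\langle\top\rangle P}\qquad\qquad\mathrm{SP}_c\ \frac{\Gamma\vdash\neg P\sqsubseteq S\qquad S\vdash\dot p>0}{\Gamma\vdash\langle\top\rangle P}$$

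*Proof.* Under (H), we have $\top\sqsubseteq\neg P\sqsubseteq S$. Apply Esc, $\mathrm{Esc}_b$ or $\mathrm{Esc}_c$, respectively. ∎

## 5 Liveness With Domain Constraints

Each remaining rule is derived by closing a cycle with (H), applying Lemma 8, and then applying Lemma 9. The equational and Lyapunov rules without domain constraints come from the same cycles.

### 5.1 Open–Closed Cycles

**Corollary 12 (Atomic differential variants with domains [1, 6]).** *The following rule is derivable for Lipschitz $f$. The formula $Q$ is closed if $\succcurlyeq$ is $\ge$, and open if $\succcurlyeq$ is $>$.*
$$\mathrm{dV}_\succcurlyeq\&\ \frac{\Gamma\vdash N\sqsubseteq Q\qquad N,Q\vdash\dot p\ge\varepsilon}{\Gamma,\ \varepsilon>0,\ N\vdash\langle Q\rangle\,p\succcurlyeq0}$$

*Proof.* The first premise and (H) give the cycle $N\sqsubseteq Q\sqsubseteq N$. One member is open, the other is closed, and $N$ holds initially. Lemma 8(a) gives $\top\sqsubseteq N\wedge Q$, which contradicts Esc with $c=0$. ∎

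**Corollary 13 (Equational differential variants [1, 10]).** *The following rule is derivable for Lipschitz $f$ and closed $Q$.*
$$\mathrm{dV}^M_=\&\ \frac{Q,\ p=0\vdash P\qquad\Gamma\vdash(p<0)\sqsubseteq Q\qquad p<0,\ Q\vdash\dot p\ge\varepsilon}{\Gamma,\ \varepsilon>0,\ p\le0,\ Q\vdash\langle Q\rangle P}$$
*So are its instances $\mathrm{dV}_=\&$ (take $P\equiv(p=0)$ and omit the first premise), $\mathrm{dV}^M_=$ (take $Q\equiv\top$ and omit the second), and $\mathrm{dV}_=$ (do both).*

*Proof.* By (H) and the first premise, $Q\sqsubseteq Q\wedge\neg P\sqsubseteq(p\ne0)$. Thus $p<0$ holds initially by (O4), and there is a cycle
$$(p<0)\ \sqsubseteq\ (Q\wedge p\le0)\ \sqsubseteq\ (p<0).$$
The first link uses the second premise, and the second link uses $Q\sqsubseteq(p\neq0)$. The first member is open and the second is closed. Lemma 8(a) gives $\top\sqsubseteq(p<0\wedge Q)$, which contradicts Esc with $c=0$. In the three instances, the omitted premises hold by identity or by (O1). ∎

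**Corollary 14 (Set Lyapunov functions [1, 8]).** *The following rules are derivable for compact $K$ and open $P$.*
$$\mathrm{SLyap}\ \frac{p\ge0\vdash K\qquad\neg P,K\vdash\dot p>0}{\Gamma,\ p\succcurlyeq0\vdash\langle\top\rangle P}\qquad\qquad\mathrm{SLyap}\&\ \frac{p\ge0\vdash K\qquad\neg P,K\vdash\dot p>0}{\Gamma,\ p>0\vdash\langle p>0\rangle P}$$

*Proof.* Read $\succcurlyeq$ as $>$ in the second rule. In both rules, (H) implies $(p\succcurlyeq0)\sqsubseteq\neg P$. The two premises and (O5) then give the cycle
$$(p\succcurlyeq0)\ \sqsubseteq\ K\wedge\neg P\ \sqsubseteq\ (\dot p>0)\ \sqsubseteq\ (\dot p\ge0)\ \sqsubseteq\ (p\succcurlyeq0).$$
Its first member holds initially, its third is open, and its fourth is closed. Lemma 8(a) gives $\top\sqsubseteq K\wedge\neg P$. As $K\wedge\neg P$ is compact, this contradicts $\mathrm{Esc}_c$. ∎

### 5.2 Covering Cycles

**Corollary 15 (Staging sets with domains [1, 7, 9]).** *Put $D\equiv\neg(P\wedge Q)$. The following rules are derivable. In $\mathrm{SP}\&$, $f$ is Lipschitz. In $\mathrm{SP}^k_c\&$, $S$ is compact. In $\mathrm E_c\&$, $Q\wedge\neg P$ is compact.*
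$$\mathrm{SP}\&\ \frac{\Gamma\vdash D\sqsubseteq S\qquad S\vdash Q\wedge p\le0\wedge\dot p\ge\varepsilon}{\Gamma,\ \varepsilon>0\vdash\langle Q\rangle P}$$
$$\mathrm{SP}^k_c\&\ \frac{\Gamma\vdash D\sqsubseteq S\qquad S\vdash Q\wedge p^{(k)}>0}{\Gamma\vdash\langle Q\rangle P}\qquad\qquad\mathrm E_c\&\ \frac{\Gamma\vdash D\sqsubseteq Q\qquad Q,\neg P\vdash\dot p>0}{\Gamma\vdash\langle Q\rangle P}$$

*Proof.* For $\mathrm E_c\&$, put $S\equiv Q\wedge\neg P$, so that $D\sqsubseteq D\wedge Q\sqsubseteq S$. In all three rules, (H) now closes the cycle
$$D\sqsubseteq S\sqsubseteq Q\sqsubseteq\neg P\sqsubseteq D.$$
Since $D\vee Q$ is valid, Lemma 8(b) gives $\top\sqsubseteq S$. This contradicts Esc for $\mathrm{SP}\&$, and $\mathrm{Esc}_c$ for $\mathrm E_c\&$. For $\mathrm{SP}^k_c\&$, it contradicts $\mathrm{Esc}_c$ applied to the term $p^{(k-1)}$. ∎

The last step shows that $\mathrm{SP}^k_c\&$ is an instance of its own case $k=1$, so the iterated integration used for it in [1] is unnecessary.

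Lemmas 5–7 and Corollaries 10–15 together prove Theorem 1.

## 6 Related Work

**Liveness Proof Rules.** The axioms and the corrected rules are due to Tan and Platzer [1], building on [6–10]. The Taylor bound and the extreme value arguments in Lemma 9 are also taken from [1]. The contribution here is the reduction to cycles of lifetimes, both for soundness and for the derivations. The journal version [2] adds deductive existence proofs and an implementation, which are outside the scope of this paper. It retains COR and SAR as axioms with semantic soundness proofs. It also observes that COR follows from dL's real induction axiom when its side conditions are enforced syntactically. The comparisons of individual derivations above refer to [1].

**Continuous Induction.** The open-and-closed argument is the classical continuity method, or bootstrap principle [15, §1.3]. The order on domain constraints is implicit in the domain refinement and uniqueness axioms of Platzer and Tan [5]. Real induction and exit sets are used to characterize invariants by Ghorbal and Sogokon [16], and within dL by Panja and Platzer [17]. Lemma 2 is the qualitative fact behind those characterizations and that of Liu, Zhan and Zhao [14]. It is also what the original proof of SAR relies on.

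**Completeness for Liveness.** Later work proves completeness for open properties of compact initial value problems [18], for open properties of linear ODEs over finite time horizons [19], and for robust reachability [20]. Theorem 1 has a different scope. It makes no completeness claim, but it allows unbounded initial sets and goals that share a boundary with the domain.

## 7 Conclusion

When ODE box formulas are read as inclusions of lifetimes, the liveness calculus of [1] reduces to two statements. A cycle that meets an open–closed or a covering condition lasts as long as the solution does, and a solution cannot remain in a set that satisfies the escape lemma. Further rules can be justified in the same way, by exhibiting a cycle through such a set.

## A Proofs

*Proof of Lemma 2.* By quantifier elimination, the truth value of $Q$ depends only on the signs of finitely many polynomials. Each of them is an analytic function of time along $\varphi$. It therefore either vanishes identically near $s$ or has no zero on some interval $(s,s+\delta]$. In both cases its sign is constant on such an interval. Take the least of these finitely many $\delta$. ∎

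*Proof of Lemma 4.* Law (O1) is dW, (O4) follows from DX, and (O5) is dI with $q=0$.

For (O2), dW proves $F\wedge G\sqsubseteq(F\wedge G\to G)$. Hence DMP turns $G\sqsubseteq H$ into $F\wedge G\sqsubseteq H$, and dC with $F\sqsubseteq G$ gives $F\sqsubseteq H$.

For (O3), apply dC with $G$, and then with $H$, using $F\wedge G\sqsubseteq F\sqsubseteq H$. The remaining goal $F\wedge G\wedge H\sqsubseteq G\wedge H$ closes by dW. ∎

*Proof of Lemma 6.* The clock does not change the maximal interval $[0,T)$, and it grows at rate $1$ while $b$ stays fixed. If $T=\infty$, then $t>b$ eventually holds, which proves both axioms. If $T<\infty$, then $f$ is not Lipschitz, so only BEx needs proof. In that case the solution leaves the bounded set defined by $B$. ∎
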